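\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Lo}{\mathcal L}
\newcommand{\g}{\gamma_\infty}
\DeclareMathOperator{\tr}{tr}

\title[Ornstein--Uhlenbeck maximal operator]{A short proof of the weak type
$(1,1)$\\ for a general Ornstein--Uhlenbeck\\ maximal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the Ornstein--Uhlenbeck semigroup in $\R^n$ given by a positive
definite covariance $Q$ and a drift matrix $B$ with spectrum in the open left
half-plane. Casarino, Ciatti and Sj\"ogren proved that its maximal operator is
of weak type $(1,1)$ for the invariant measure. We give a short proof, with no
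covering argument and no decomposition of the kernel. A Harnack inequality shows
that large values of the semigroup persist for some time, and an energy estimate
bounds the total time spent above a given level. The resulting constant is
explicit, and linear in $n$ for the standard semigroup.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The purpose of this paper is to give a simple proof of the weak type $(1,1)$
theorem of Casarino, Ciatti and Sj\"ogren \cite{CCS} for Ornstein--Uhlenbeck
maximal operators. We begin by fixing the notation.

Let $Q$ and $B$ be real $n\times n$ matrices. We assume that $Q$ is symmetric
and positive definite, and that every eigenvalue of $B$ has negative real part.
They determine the operator
\[
\Lo=\frac12\tr\big(Q\nabla^2\big)+\langle Bx,\nabla\rangle
\]
and the covariance matrices
\begin{equation}\label{defQt}
Q_t=\int_0^t e^{sB}Qe^{sB^*}\,ds,\qquad 0<t\le+\infty .
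\end{equation}
Write $\gamma_t$ for the centered Gaussian probability measure with covariance
$Q_t$. The semigroup generated by $\Lo$ is given by Kolmogorov's formula
\begin{equation}\label{Kolmo}
\Hs_tf(x)=\int f(e^{tB}x-y)\,d\gamma_t(y),\qquad t>0,
\end{equation}
and it leaves $\g$ invariant. Its maximal operator is
\[
\Hs_*f(x)=\sup_{t>0}|\Hs_tf(x)| .
\]

\begin{theorem}\label{main}
The operator $\Hs_*$ is of weak type $(1,1)$ for the measure $\g$. More
precisely, every $f\in L^1(\g)$ satisfies
\begin{equation}\label{weak}
\g\{x\in\R^n:\Hs_*f(x)>\alpha\}
\le\frac{250\,n\,\kappa^2}{\alpha}\,\|f\|_{L^1(\g)},\qquad\alpha>0,
\end{equation}
where
$\kappa=2\,\|Q_\infty^{-1/2}BQ_\infty^{1/2}\|\,
\|Q_\infty^{1/2}Q^{-1}Q_\infty^{1/2}\|$.
\end{theorem}

Apart from the explicit constant, this is Theorem 1.1 of \cite{CCS}. As usual,
interpolation then shows that $\Hs_*$ is bounded on $L^p(\g)$ for $p>1$. In the
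standard case $Q=I$, $B=-I$ one has $\kappa=1$, so the constant is $250\,n$. We
do not claim that this order of growth is optimal. For the heat semigroup much
better bounds have recently been obtained \cite{SpSt,WYZZZ}, and we refer to
\cite{WYZZZ} for the open problem of dimension-free estimates.

Our method also recovers the sharp refinement for large times found in
\cite{CCS}: if $\|f\|_{L^1(\g)}=1$, then
\begin{equation}\label{large}
\g\Big\{x\in\R^n:\sup_{t>1}|\Hs_tf(x)|>\alpha\Big\}
\le\frac{C}{\alpha\sqrt{\log\alpha}},\qquad\alpha>2,
\end{equation}
with $C=C(n,Q,B)$. This estimate plays no role in our proof of
Theorem~\ref{main}.

\medskip

For the standard semigroup, the weak type $(1,1)$ goes back to Muckenhoupt
\cite{Mu} when $n=1$, and to Sj\"ogren \cite{Sj} for arbitrary $n$. Further
proofs were found by Men\'arguez, P\'erez and Soria \cite{MPS}, by
Garc\'ia-Cuerva, Mauceri, Meda, Sj\"ogren and Torrea \cite{GMMST}, and by Aimar,
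Forzani and Scotto \cite{AFS}; see also Bruno \cite{Br}. Mauceri and Noselli
\cite{MN} treated a class of nonsymmetric semigroups, and Casarino, Ciatti and
Sj\"ogren settled first the normal case \cite{CCSnormal} and then the general
one \cite{CCS}.

In \cite{CCS} the kernel is divided into a part for large times, a local part
and a global part. The last of these requires polar coordinates adapted to $B$
and a recursive selection of ``forbidden zones''. The same authors later gave a
second treatment of the global part \cite[Theorems 10.1 and 11.2]{CCSmult}.
There the supremum in $t$ is taken inside the integral, and the resulting kernel
is estimated by means of the adapted coordinates.

\medskip

We shall instead fix the point $x$ and ask for how long $\Hs_tf(x)$ is large.
For $f\ge0$ and $\alpha>0$, let
\begin{equation}\label{defT}
T_\alpha(x)=\big|\{t>0:\Hs_tf(x)>\alpha\}\big|,
\end{equation}
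where $|\cdot|$ is Lebesgue measure on the line. Two observations suffice. The
first is that a large value attained at time $t$ persists during a time of order
$\min(t,|x|^{-2})$. The second is that $|x|^2\,T_\alpha(x)$ has integral
$O(1/\alpha)$, if $f$ is normalized and $\alpha$ is large. Both come from the
equation satisfied by the logarithm of a positive solution of
$\partial_tv=\Lo v$. When the minimum is $t$, a large value is detected by the
ergodic means of the semigroup. When it is $|x|^{-2}$, Chebyshev's inequality
applies.

The ingredients have well-known ancestors. The first observation is a Harnack
inequality of the type of Li and Yau \cite{LY}; for equations with drift see
\cite{PP,Lee}. The Hessian bound behind it is the semi-log-convexity used by
Eldan and Lee \cite{EL} and Lehec \cite{Le}. Estimating the energy of the
logarithm of a solution is a device of Moser \cite{Mo}. The closest relative of
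the second observation known to us is a time-integrated estimate for level sets
on the Boolean cube, without a weight, due to Chen \cite[Lemma 4]{Ch}.
Comparison with ergodic means was used by Stein \cite[pp.~48--49]{St} and by
Stein and Str\"omberg \cite{SS}, and it is combined with $L^2$ estimates in
\cite{SpSt}. The threshold $t\simeq|x|^{-2}$ is familiar in Gaussian analysis,
see for instance \cite{CCSjump}. What we contribute is the weighted estimate for
$T_\alpha$, and the remark that it replaces all the geometry in the global and
large-time parts.

\medskip

The paper is organized as follows. In Section~\ref{s:simpl} we normalize $Q$ and
$B$ and list the classical facts that we need. The two observations are proved
in Sections~\ref{s:kernel} and~\ref{s:time}, and Theorem~\ref{main} is deduced
from them in Section~\ref{s:proof}. Finally, Section~\ref{s:large} contains the
proof of \eqref{large}.

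\medskip

Throughout, $\|A\|$ is the Euclidean operator norm of a matrix $A$, and
inequalities between symmetric matrices are meant in the sense of quadratic
forms. The symbols $\nabla$, $\nabla^2$ and $\Lo$ always act in the variable
$x$. Positive constants denoted by $c$ or $C$ depend only on $n$, $Q$ and $B$
and may change from line to line, and $a\lesssim b$ stands for $a\le Cb$.

\section{Some simplifications}\label{s:simpl}

\subsection{Normalizations}
Since $|\Hs_tf|\le\Hs_t|f|$, it is enough to consider $f\ge0$ with
$\|f\|_{L^1(\g)}=1$.

The substitution $x=Q_\infty^{1/2}x'$ turns $\Hs_t$ into the semigroup with
matrices
\[
Q'=Q_\infty^{-1/2}QQ_\infty^{-1/2},\qquad B'=Q_\infty^{-1/2}BQ_\infty^{1/2},
\]
and $\g$ into the standard Gaussian measure. Dividing $Q'$ and $B'$ by the
smallest eigenvalue $q$ of $Q'$ only rescales time, and so affects neither the
maximal operator nor the invariant measure. We may thus assume from now on that
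\begin{equation}\label{norm}
Q_\infty=I,\qquad Q\ge I,\qquad \kappa=2\|B\| .
\end{equation}

Integrating the derivative of $e^{sB}Qe^{sB^*}$ over $0<s<\infty$, we find
\begin{equation}\label{lyap}
B+B^*=-Q .
\end{equation}
In particular, $1\le\|Q\|\le\kappa$. It also follows that
$\frac{d}{ds}|e^{sB^*}\xi|^2\le-|e^{sB^*}\xi|^2$ for $\xi\in\R^n$, whence
\begin{equation}\label{contr}
\|e^{sB^*}\|\le e^{-s/2},\qquad s\ge0 .
\end{equation}

\subsection{Classical facts}
By \eqref{Kolmo}, we have $\Hs_tf(x)=\int p_t(x,u)f(u)\,du$, where
\begin{equation}\label{defp}
p_t(x,u)=(2\pi)^{-n/2}(\det Q_t)^{-1/2}
\exp\Big[-\frac12\big\langle Q_t^{-1}(u-e^{tB}x),\,u-e^{tB}x\big\rangle\Big].
\end{equation}
Since $Q_t<Q_\infty$, this integral converges for every $f\in L^1(\g)$ and is
continuous in $(t,x)$. The function $p_t(x,u)$ for fixed $u$, and $\Hs_tf(x)$
for bounded $f$, solve Kolmogorov's equation $\partial_tv=\Lo v$; see
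\cite{LMP}. If $v$ is any positive solution, the chain rule and \eqref{norm}
show that $w=\log v$ satisfies
\begin{equation}\label{log}
\partial_tw=\Lo w+\frac12\langle Q\nabla w,\nabla w\rangle
\ge\Lo w+\frac12|\nabla w|^2 .
\end{equation}

We quote two inequalities. The first is the Gaussian Poincar\'e inequality
\cite[Section 4.1]{BGL}: if $g$ is smooth, $g$ and $\nabla g$ are bounded and
$\int g\,d\g=0$, then
\begin{equation}\label{poinc}
\int g^2\,d\g\le\int|\nabla g|^2\,d\g .
\end{equation}

The second is Hopf's maximal ergodic inequality \cite{Ho}, of which Garsia
\cite{Ga} gave a proof in a few lines. It says that if $P$ is a positive linear
operator on $L^1$ of a probability space, fixing the constants and preserving
integrals, then the set where $\sup_{k\ge1}k^{-1}\sum_{j=0}^{k-1}P^jg>\lambda$
has measure at most $\|g\|_1/\lambda$. Take $P=\Hs_\delta$ and
$g=\delta^{-1}\int_0^\delta\Hs_sf\,ds$, and let $\delta\to0$ through powers
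of~$2$. For our normalized $f$, this gives the continuous version
\begin{equation}\label{hopf}
\g\{Mf>\lambda\}\le\frac1\lambda,\qquad\text{where}\quad
Mf(x)=\sup_{r>0}\frac1r\int_0^r\Hs_sf(x)\,ds .
\end{equation}

\section{The kernel as a function of time}\label{s:kernel}

In this section we show that $\Hs_tf(x)$ cannot decrease too quickly. For $t>0$
and $x\in\R^n$, set
\[
h(t,x)=\min\Big(\frac{t}{n\kappa},\ \frac1{\kappa^2|x|^2}\Big),
\]
the second entry being $+\infty$ if $x=0$.

\begin{proposition}\label{harnack}
If $f\ge0$ and $t\le s\le t+h(t,x)$, then
\[
\Hs_sf(x)\ge e^{-1}\,\Hs_tf(x).
\]
\end{proposition}

\begin{proof}
Fix $u$ and let $w=\log p_t(x,u)$. By \eqref{contr}, one has
$|e^{-sB^*}\xi|\ge|\xi|$ for $s\ge0$, so that
\[
e^{-tB}Q_te^{-tB^*}=\int_0^te^{-sB}Qe^{-sB^*}\,ds\ge tI .
\]
Taking inverses, we get from \eqref{defp}
\[
\nabla^2w=-e^{tB^*}Q_t^{-1}e^{tB}\ge-\frac1t\,I .
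\]
Now \eqref{log} implies
\[
\partial_tw\ge-\frac{\tr Q}{2t}+\langle Bx,\nabla w\rangle+\frac12|\nabla w|^2
\ge-\frac{n\kappa}{2t}-\frac12|Bx|^2\ge-\frac1{h(t,x)} .
\]
Since $h(t,x)$ is nondecreasing in $t$, an integration from $t$ to $s$ gives
$p_s(x,u)\ge e^{-1}p_t(x,u)$. It only remains to integrate against $f(u)\,du$.
\end{proof}

\section{The time spent above a level}\label{s:time}

We first recall a well-known weighted form of the Poincar\'e inequality.

\begin{lemma}\label{hardy}
For $g$ as in \eqref{poinc},
\[
\int|x|^2g^2\,d\g\le(2n+4)\int|\nabla g|^2\,d\g .
\]
\end{lemma}

\begin{proof}
An integration by parts gives
$\int\langle x,\nabla(g^2)\rangle\,d\g=\int(|x|^2-n)\,g^2\,d\g$. Hence
\[
0\le\int|2\nabla g-gx|^2\,d\g
=\int\big(4|\nabla g|^2+2n\,g^2-|x|^2g^2\big)\,d\g ,
\]
and the lemma follows from \eqref{poinc}.
\end{proof}

The next estimate, for the function $T_\alpha$ defined in \eqref{defT}, is the
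main point of the paper.

\begin{proposition}\label{occupation}
If $f\ge0$, $\|f\|_{L^1(\g)}\le1$ and $\alpha\ge e^2$, then
\[
\int|x|^2\,T_\alpha(x)\,d\g(x)\le\frac{(4n+8)\,e^2}{\alpha}.
\]
\end{proposition}

\begin{proof}
By monotone convergence, we may assume that $f$ is bounded. Define
\[
w_t=\log\Big(1+\frac{e^2}{\alpha}\,\Hs_tf\Big),\qquad m(t)=\int w_t\,d\g .
\]
Since $0\le\log(1+a)\le a$ for $a\ge0$ and $\g$ is invariant,
\begin{equation}\label{mbound}
0\le m(t)\le\frac{e^2}{\alpha}\le1 .
\end{equation}

Observe that $\Hs_tf(x)=(f*\gamma_t)(e^{tB}x)$. Thus $w_t$ and its derivatives
in $x$ are bounded, and $\partial_tw_t=O(1+|x|)$, locally uniformly in $t>0$. We
may therefore differentiate $m$ under the integral sign and integrate by parts.
Because of \eqref{lyap},
\[
\int\Lo w_t\,d\g=\frac12\int\tr\big((Q+B+B^*)\nabla^2w_t\big)\,d\g=0,
\]
so that \eqref{log} yields
\[
\int|\nabla w_t|^2\,d\g\le2\,m'(t).
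\]

At the points where $\Hs_tf>\alpha$ we have $w_t>2$, and then $w_t-m(t)>1$ by
\eqref{mbound}. Applying Lemma~\ref{hardy} to $g=w_t-m(t)$, we obtain
\[
\int_{\{\Hs_tf>\alpha\}}|x|^2\,d\g
\le\int|x|^2\big(w_t-m(t)\big)^2\,d\g\le(4n+8)\,m'(t).
\]
Now integrate over $0<t<\infty$ and use \eqref{mbound} again.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

Let $f\ge0$ be normalized in $L^1(\g)$, and let $\alpha\ge e^2$. Suppose that
$\Hs_*f(x)>e\alpha$, choose $t$ with $\Hs_tf(x)>e\alpha$, and write $h=h(t,x)$.
According to Proposition~\ref{harnack},
\[
\Hs_sf(x)>\alpha\qquad\text{for}\quad t\le s\le t+h .
\]
If $h=t/(n\kappa)$, this implies
\[
Mf(x)>\frac{h\,\alpha}{t+h}=\frac{\alpha}{1+n\kappa}.
\]
Otherwise $h=(\kappa|x|)^{-2}$, and since $T_\alpha(x)\ge h$, we get
\[
\kappa^2|x|^2\,T_\alpha(x)\ge1 .
\]
We estimate the measure of the points of the first kind by \eqref{hopf}, and
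that of the others by Chebyshev's inequality and Proposition~\ref{occupation}.
The result is
\[
\g\{\Hs_*f>e\alpha\}\le\frac{1+n\kappa}{\alpha}
+\frac{(4n+8)\,e^2\kappa^2}{\alpha}
\le\frac{(2+12e^2)\,n\kappa^2}{\alpha}\le\frac{250\,n\kappa^2}{e\alpha}.
\]
This is \eqref{weak} for all levels not less than $e^3$. For lower levels, the
right-hand side of \eqref{weak} exceeds $1$ and there is nothing to prove.
Theorem~\ref{main} follows. \qed

\section{A refinement for large $t$}\label{s:large}

The gain in \eqref{large} has a simple explanation: for large $t$, a high value
persists during a time of order $|x|^{-1}$ rather than $|x|^{-2}$. After the
rescaling in Section~\ref{s:simpl}, the range $t>1$ in \eqref{large} has become
$t>q$. Constants may now depend also on $q$, which is determined by the original
matrices.

\begin{lemma}\label{persist}
There exist $c_1>0$ and $C_1<\infty$ with the following property. Let $f\ge0$ be
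normalized in $L^1(\g)$, and let $\alpha>C_1$. If $\Hs_tf(x)>\alpha$ for some
$t>q$, then
\[
|x|\ge\sqrt{\log\alpha}\qquad\text{and}\qquad T_{c_1\alpha}(x)\ge\frac1{|x|}.
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be the density of $\g$. Then $K_t(x,u)=p_t(x,u)/\varphi(u)$ is the
Mehler kernel, that is, the kernel of $\Hs_t$ with respect to $\g$. From
\eqref{defQt} and \eqref{lyap} we see that $Q_t=I-e^{tB}e^{tB^*}$. Consequently,
$\varphi(x)\,p_t(x,u)$ is the density of a centered Gaussian pair $(X,U)$, where
both $X$ and $U$ have covariance $I$ and the mean of $XU^*$ is $e^{tB^*}$. The
vector $X-e^{tB^*}U$ is then independent of $U$ and has covariance
$I-e^{tB^*}e^{tB}$. Calling $P_t$ the inverse of this matrix, we conclude that
\[
K_t(x,u)=(\det P_t)^{1/2}\exp\Big[\frac12|x|^2
-\frac12\big\langle P_t(x-e^{tB^*}u),\,x-e^{tB^*}u\big\rangle\Big].
\]
Here $P_t\ge I$, and \eqref{contr} shows that $P_t$ and its first two
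derivatives are bounded for $t\ge q/2$. For these $t$ we thus have
\begin{align}
K_t(x,u)&\le C_0\exp\Big[\frac12|x|^2-\frac12|x-e^{tB^*}u|^2\Big],\label{K1}\\
\big|\partial_t^2\log K_t(x,u)\big|&\lesssim1+|x|^2+|e^{tB^*}u|^2,\label{K2}
\end{align}
with some constant $C_0$.

Assume now that $\Hs_tf(x)>\alpha$, where $t>q$ and $\alpha$ is large. Then
\eqref{K1} gives $\alpha<C_0\,e^{|x|^2/2}$, and so $|x|^2\ge\log\alpha$. In
particular, we can assume $1/|x|\le\min(1,q/2)$. Outside the set
$\Omega=\{u:|e^{tB^*}u|\le2|x|\}$, the same estimate gives
$K_t(x,u)\le C_0\le\alpha/2$. Therefore,
\begin{equation}\label{half}
\int_\Omega K_t(x,u)f(u)\,d\g(u)>\frac\alpha2 .
\end{equation}

If $u\in\Omega$ and $|s-t|\le1/|x|$, then $|e^{sB^*}u|\lesssim|x|$, and
\eqref{K2} implies $|\partial_s^2\log K_s(x,u)|\lesssim|x|^2$. By Taylor's
formula, it follows that for $0<\tau<1/|x|$
\[
K_t(x,u)\lesssim\sqrt{K_{t+\tau}(x,u)\,K_{t-\tau}(x,u)}
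\le K_{t+\tau}(x,u)+K_{t-\tau}(x,u).
\]
Inserting this in \eqref{half}, we see that for each such $\tau$ at least one of
$\Hs_{t+\tau}f(x)$ and $\Hs_{t-\tau}f(x)$ exceeds $c_1\alpha$, for some
$c_1>0$. Hence $T_{c_1\alpha}(x)\ge1/|x|$.
\end{proof}

\begin{proof}[Proof of \eqref{large}]
Since $\g$ is a probability measure, we need only consider large $\alpha$. By
Lemma~\ref{persist}, every $x$ in the level set then satisfies
$|x|^2\,T_{c_1\alpha}(x)\ge\sqrt{\log\alpha}$. Chebyshev's inequality and
Proposition~\ref{occupation} complete the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFS} H. Aimar, L. Forzani and R. Scotto, On Riesz transforms and
maximal functions in the context of Gaussian harmonic analysis,
\emph{Trans. Amer. Math. Soc.} \textbf{359} (2007), 2137--2154.

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of
Markov Diffusion Operators}, Springer, 2014.

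\bibitem{Br} T. Bruno, Endpoint results for the Riesz transform of the
Ornstein--Uhlenbeck operator, arXiv:1801.07214.

\bibitem{CCSnormal} V. Casarino, P. Ciatti and P. Sj\"ogren, The maximal
operator of a normal Ornstein--Uhlenbeck semigroup is of weak type $(1,1)$,
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} \textbf{21} (2020), 385--410.

\bibitem{CCS} V. Casarino, P. Ciatti and P. Sj\"ogren, On the maximal operator
of a general Ornstein--Uhlenbeck semigroup, \emph{Math. Z.} \textbf{301} (2022),
2393--2413; arXiv:1901.04823.

\bibitem{CCSmult} V. Casarino, P. Ciatti and P. Sj\"ogren, Spectral multipliers
in a general Gaussian setting, arXiv:2202.01547.

\bibitem{CCSjump} V. Casarino, P. Ciatti and P. Sj\"ogren, Weak type $(1,1)$
jump inequalities in a nonsymmetric Gaussian setting, arXiv:2510.18755.

\bibitem{Ch} Y. Chen, Talagrand's convolution conjecture up to $\log\log$ via
perturbed reverse heat, arXiv:2511.19374.

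\bibitem{EL} R. Eldan and J. R. Lee, Regularization under diffusion and
anticoncentration of the information content, \emph{Duke Math. J.} \textbf{167}
(2018), 969--993.

\bibitem{GMMST} J. Garc\'ia-Cuerva, G. Mauceri, S. Meda, P. Sj\"ogren and
J. L. Torrea, Maximal operators for the holomorphic Ornstein--Uhlenbeck
semigroup, \emph{J. London Math. Soc.} \textbf{67} (2003), 219--234.

\bibitem{Ga} A. M. Garsia, A simple proof of E. Hopf's maximal ergodic theorem,
\emph{J. Math. Mech.} \textbf{14} (1965), 381--382.

\bibitem{Ho} E. Hopf, The general temporally discrete Markoff process,
\emph{J. Rational Mech. Anal.} \textbf{3} (1954), 13--45.

\bibitem{Lee} P. W. Y. Lee, Generalized Li--Yau estimates and Huisken's
monotonicity formula, arXiv:1211.5559.

\bibitem{Le} J. Lehec, Regularization in $L_1$ for the Ornstein--Uhlenbeck
semigroup, \emph{Ann. Fac. Sci. Toulouse Math.} \textbf{25} (2016), 191--204.

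\bibitem{LY} P. Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger
operator, \emph{Acta Math.} \textbf{156} (1986), 153--201.

\bibitem{LMP} A. Lunardi, G. Metafune and D. Pallara, The Ornstein--Uhlenbeck
semigroup in finite dimension, \emph{Philos. Trans. Roy. Soc. A} \textbf{378}
(2020), 20200217.

\bibitem{MN} G. Mauceri and L. Noselli, The maximal operator associated to a
non-symmetric Ornstein--Uhlenbeck semigroup, \emph{J. Fourier Anal. Appl.}
\textbf{15} (2009), 179--200.

\bibitem{MPS} T. Men\'arguez, S. P\'erez and F. Soria, The Mehler maximal
function: a geometric proof of the weak type 1, \emph{J. London Math. Soc.}
\textbf{61} (2000), 846--856.

\bibitem{Mo} J. Moser, A Harnack inequality for parabolic differential
equations, \emph{Comm. Pure Appl. Math.} \textbf{17} (1964), 101--134.

\bibitem{Mu} B. Muckenhoupt, Poisson integrals for Hermite and Laguerre
expansions, \emph{Trans. Amer. Math. Soc.} \textbf{139} (1969), 231--242.

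\bibitem{PP} A. Pascucci and S. Polidoro, On the Harnack inequality for a class
of hypoelliptic evolution equations, \emph{Trans. Amer. Math. Soc.} \textbf{356}
(2004), 4383--4394.

\bibitem{Sj} P. Sj\"ogren, On the maximal function for the Mehler kernel, in
\emph{Harmonic Analysis (Cortona, 1982)}, Lecture Notes in Math. 992, Springer,
1983, 73--82.

\bibitem{SpSt} D. Spector and C. B. Stockdale, The weak-type $(1,1)$ bound for
the Hardy--Littlewood maximal function is $O(\sqrt n\log n)$, arXiv:2609.05377.

\bibitem{St} E. M. Stein, \emph{Topics in Harmonic Analysis Related to the
Littlewood--Paley Theory}, Princeton University Press, 1970.

\bibitem{SS} E. M. Stein and J.-O. Str\"omberg, Behavior of maximal functions in
$\R^n$ for large $n$, \emph{Ark. Mat.} \textbf{21} (1983), 259--269.

\bibitem{WYZZZ} Z. Wang, J. Yu, F. Zhang, X. Zhang and S. Zhao, The Lebesgue
differentiation theorem in infinite dimensions, arXiv:2612.15441.

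\end{thebibliography}

\end{document}
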